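\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}(\mathfrak{gl}_n)}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\bfseries Permanent cyclic modules and Behrend sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kimoto, Matsumoto and Wakayama conjectured that the cyclic $\U$-module generated by $\per(X)^l$ is $\Sym^l(\Sym^n\C^n)$. This is a form of the Hadamard--Howe problem on the injectivity of the Foulkes--Howe map, and it is known to hold for $n\ge l(l-1)$. We pass from this quadratic range to an almost linear one for all but an exponentially small part of the module. Let $l\le n^{1-\epsilon}$ and let $n$ be large. We prove that the Foulkes--Howe map is injective on every isotypic component whose highest weight satisfies $\lambda_1\le n+n/(200\log n)$. These components carry all but a fraction $\exp(-cn/\log^2n)$ of the dimension. Hence the conjecture is asymptotically true for $l\le n^{1-\epsilon}$, whereas it is asymptotically false for $l=n+1$. The proof approximates a sum of $l$ powers of linear forms by a single product of linear forms, which is built from a Behrend set.

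\smallskip\noindent{\bfseries Keywords:} Permanent, cyclic modules, plethysm, Foulkes--Howe map, Chow variety, Behrend sets, $\Lambda(p)$-sets.

\smallskip\noindent{\bfseries 2020 Mathematics Subject Classification:} 20G05, 05E10, 14N05, 43A46.
\end{abstract}

\section{Introduction}

Let $X=(x_{ij})$ be an $n\times n$ matrix of variables, and let $\U$ act on polynomials in $X$ by $E_{ij}=\sum_kx_{ik}\,\partial/\partial x_{jk}$. Kimoto, Matsumoto and Wakayama \cite{KMW} studied the cyclic module generated by the $l$-th power of the $\alpha$-determinant. They expressed the multiplicity $m^\lambda_{n,l}(\alpha)$ of the highest weight $\lambda$ as the rank of a transition matrix, and computed this matrix for $n=2$. At $\alpha=-1$ the generator is $\det(X)^l$ and the module is one-dimensional. At $\alpha=1$ the generator is $\per(X)^l$, and they conjectured \cite[Conjecture 5.1]{KMW} that
\begin{equation}\label{eq:conj}
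\U\cdot\per(X)^l\cong\Sym^l(\Sym^n\C^n).
\end{equation}

The left side of \eqref{eq:conj} is the image, for $V=\C^n$, of the \emph{Foulkes--Howe map}
\[
\Psi_{l,n}\colon\Sym^l(\Sym^nV)\longrightarrow\Sym^n(\Sym^lV).
\]
The kernel of this map consists of the equations of degree $l$ of the \emph{Chow variety}, the variety of products of $n$ linear forms. Hadamard \cite{Ha} and Howe \cite{Ho} expected $\Psi_{l,n}$ to be injective for $l\le n$, which would imply the conjecture of Foulkes \cite{F} on plethysms. See \cite{L} for a survey.

Some restriction on $(l,n)$ is necessary. Brill's equations give a kernel for $l>n\ge3$, and computer calculations give one for $l=n=5$ \cite{MN} and $l=n=6$ \cite{CIM}. On the positive side, Brion \cite{Br} proved injectivity for $n$ sufficiently large, and McKay \cite{Mc} showed that injectivity propagates from $n$ to $n+1$. The best general result we know is that of OpenAI \cite{O}, which, after transposition, gives injectivity for $n\ge l(l-1)$ and every $V$.

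Below the quadratic range even a single isotypic component can be difficult. The rectangular weight $(n^l)$ occurs at most once, and the behaviour of $\Psi_{l,n}$ on it is governed by signed counts of Latin rectangles \cite{Ku}. For $l=n$ even, injectivity on this component is equivalent to the Alon--Tarsi conjecture \cite{KL}, which is known for $n=p\pm1$ with $p$ an odd prime \cite{D,G}. The known stability results \cite{Br,Man} concern the opposite extreme, where the first row of $\lambda$ is very long.

In this article we treat the weights at which the dimension of the module is concentrated. Fix $\epsilon>0$, and suppose that $n$ is large and $l\le n^{1-\epsilon}$. We prove that $\Psi_{l,n}$ is \emph{injective} on every isotypic component with
\[
\lambda_1\le n+\frac{n}{200\log n},
\]
whatever the dimension of $V$ (Theorem \ref{thm:main}). Thus $m^\lambda_{n,l}(1)$ is exactly the conjectured plethysm coefficient for all these $\lambda$. It follows (Theorem \ref{thm:dim}) that
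\begin{equation}\label{eq:asym}
1-\exp\Bigl(-\frac{cn}{\log^2n}\Bigr)\le\frac{\dim\U\cdot\per(X)^l}{\dim\Sym^l(\Sym^n\C^n)}\le1 .
\end{equation}
This determines asymptotically the Hilbert function of the Chow variety in all degrees up to $n^{1-\epsilon}$, whereas \cite{O} reaches degree about $n^{1/2}$. The exponent is optimal up to $\epsilon$, since the ratio in \eqref{eq:asym} tends to $0$ for $l=n+1$. We do not prove injectivity on the remaining components, so \eqref{eq:conj} itself stays open in this range.

The method is analytic. It starts from the fact that a sum of two $n$-th powers is a product of linear forms. For more powers this fails, but we show that it is \emph{approximately} true for as many as $n^{1-\epsilon}$ powers of nearly orthogonal forms. The approximating product is a product of circulant determinants. Their frequencies are taken from Behrend's set without short averaging relations \cite{Be}, thinned out by Bourgain's $\Lambda(p)$ theorem \cite{Bo}. An equation of the Chow variety must then be small at the very point where it attains its norm.

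Section 2 relates the permanent to $\Psi_{l,n}$ and contains an extremal lemma. Section 3 states the results and derives them from the approximation property, which is proved in Section 4. Section 5 discusses the limits of the results.

\section{Preliminaries on the Foulkes--Howe map}

Let $V=\C^d$, with its Hermitian inner product linear in the first argument, and put $z^*=\langle\,\cdot\,,z\rangle\in V^*$ for $z\in V$. Let $\mathcal P_n$ be the space of homogeneous polynomials of degree $n$ on $V$. We regard $T\in\Sym^l(\Sym^nV)$ as a symmetric $l$-linear form on $\mathcal P_n$, and define
\[
\Psi_{l,n}(T)(\xi_1,\dots,\xi_n)=T(P,\dots,P),\qquad P=\xi_1\cdots\xi_n\quad(\xi_j\in V^*).
\]
Up to constants, $\Psi_{l,n}$ and $\Psi_{n,l}$ are adjoint: both are induced by transposing a rectangular array of tensor factors. We write $\mathcal M^\lambda_d$ for the irreducible module of highest weight $\lambda$, and say that $T$ has \emph{type} $\lambda$ if it lies in the corresponding isotypic component.

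\begin{lem}\label{lem:per}
If $d=n$, then $\U\cdot\per(X)^l$ is isomorphic to the image of $\Psi_{l,n}$.
\end{lem}

\begin{proof}
Write $\xi_j=\sum_ix_{ij}e_i^*$. Then $\Psi_{l,n}$ sends $(e_1\cdots e_n)^l$ to a non-zero multiple of $\per(X)^l$. The orbit of $e_1\cdots e_n$ is dense among products of $n$ vectors, so $(e_1\cdots e_n)^l$ generates the span of all $(z_1\cdots z_n)^l$. The inner product of $T$ with $(z_1\cdots z_n)^l$ is a fixed non-zero multiple of $\Psi_{l,n}(T)(z_1^*,\dots,z_n^*)$. Hence this span is the orthogonal complement of the kernel.
\end{proof}

For $f\in\mathcal P_n$ we use the nuclear norm
\[
\|f\|_*=\max\bigl\{|\psi(f)|\ \big|\ \psi\in\mathcal P_n^*,\ |\psi(\xi^n)|\le\|\xi\|^n\text{ for all }\xi\in V^*\bigr\}.
\]
If $f$ is a polynomial in $l$ linear forms, then
\begin{equation}\label{eq:sup}
\|f\|_*\le(n+1)^l\max_{\|z\|=1}|f(z)|.
\end{equation}
Indeed, $f$ factors through the orthogonal projection onto a subspace $V_0$ of dimension at most $l$. By Schur's lemma, $f=\dim(\Sym^nV_0)\int f(u)(u^*)^n\,du$, where $du$ is the uniform probability measure on the unit sphere of $V_0$.

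\begin{lem}\label{lem:ext}
Let $T$ be of type $\lambda$. Suppose that the maximum of $|T(\xi_1^n,\dots,\xi_l^n)|$ over unit forms equals $1$ and is attained at $\xi_1,\dots,\xi_l$. Then the following hold.
\begin{enumerate}
\item[\upshape(1)] $|T(f_1,\dots,f_l)|\le\prod_i\|f_i\|_*$ for all $f_1,\dots,f_l\in\mathcal P_n$.
\item[\upshape(2)] $T(f_1,\dots,f_l)=0$ if two of the $f_i$ are divisible by $\xi^k$, where $\xi\in V^*$ and $2k>\lambda_1$.
\item[\upshape(3)] $\sum_i|\xi_i(z)|^2\le(\lambda_1/n)\|z\|^2$ for all $z\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows from the definition of the norm, one argument at a time.

For a unit vector $z$, let $g_s$ be the map $\xi\mapsto\xi+(s-1)\xi(z)z^*$ on $V^*$, extended to $\mathcal P_n$. Every coordinate of a weight of $\mathcal M_d^\lambda$ lies between $0$ and $\lambda_1$. Hence $T(g_sf_1,\dots,g_sf_l)$ is a polynomial in $s$ of degree at most $\lambda_1$. In (2), choose $z^*$ proportional to $\xi$. The polynomial is then divisible by $s^{2k}$, so it vanishes.

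For (3), put $\phi(s)=T(g_s\xi_1^n,\dots,g_s\xi_l^n)/T(\xi_1^n,\dots,\xi_l^n)$. Maximality gives
\[
|\phi(s)|\le\prod_i\bigl(1+(|s|^2-1)|\xi_i(z)|^2\bigr)^{n/2},
\]
and both sides equal $\phi(1)=1$ at $s=1$. Differentiating along the real axis, we get $\re\phi'(1)=n\sum_i|\xi_i(z)|^2$. On the other hand $|\phi|\le1$ on the unit circle. As in Bernstein's inequality, the maximum principle gives $|\phi(s)|\le s^{\lambda_1}$ for $s\ge1$, and so $\re\phi'(1)\le\lambda_1$.
\end{proof}

\section{The cyclic modules $\U\cdot\per(X)^l$}

From now on we fix $0<\epsilon<1$ and put
\[
\delta=\frac1{200\log n}.
\]
The letters $c,C$ denote positive constants, which may change from line to line. These constants, the implied constants and the meaning of ``$n$ is large'' depend only on $\epsilon$, unless we say otherwise.

\subsection{Multiplicities and dimensions}

\begin{thm}\label{thm:main}
Let $n$ be large and $l\le n^{1-\epsilon}$. For every $d$, the map $\Psi_{l,n}$ is injective on each isotypic component of type $\lambda$ with $\lambda_1\le(1+\delta)n$.
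\end{thm}

Lemma \ref{lem:per} and adjointness give the following consequences.

\begin{cor}
For $n,l,\lambda$ as in Theorem \ref{thm:main}, the multiplicity $m^\lambda_{n,l}(1)$ equals the multiplicity of $\mathcal M_n^\lambda$ in $\Sym^l(\Sym^n\C^n)$. In particular the latter is at most the multiplicity in $\Sym^n(\Sym^l\C^n)$, as Foulkes' conjecture predicts.

If instead $l$ is large, $n\le l^{1-\epsilon}$ and $\lambda_1\le l+l/(200\log l)$, then $m^\lambda_{n,l}(1)$ equals the multiplicity of $\mathcal M_n^\lambda$ in $\Sym^n(\Sym^l\C^n)$. \qed
\end{cor}

\begin{thm}\label{thm:dim}
Let $n$ be large, $l\le n^{1-\epsilon}$ and $d\ge n$. Then
\[
\dim\ker\Psi_{l,n}\le\exp(-cn/\log^2n)\,\dim\Sym^l(\Sym^nV).
\]
In particular \eqref{eq:asym} holds.
\end{thm}

There is also a form of this result for symmetric groups. The matrix of Black and List \cite{BL} has rows indexed by the partitions of a set of size $nl$ into $l$ blocks of size $n$, and columns indexed by its partitions into $n$ blocks of size $l$. An entry is $1$ if each block of the one partition meets each block of the other, and is $0$ otherwise.

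\begin{cor}
If $n$ is large and $l\le n^{1-\epsilon}$, the rank of this matrix is at least $1-\exp(-cn/\log^2n)$ times its number of rows.
\end{cor}

\begin{proof}
Up to a constant, the matrix represents $\Psi_{l,n}$ on the weight space $(1^{nl})$. The multiplicities in the kernel do not depend on $d\ge l$. Moreover $\dim\mathcal M^\lambda_d\sim f^\lambda d^{nl}/(nl)!$ as $d\to\infty$, where $f^\lambda$ is the dimension of that weight space of $\mathcal M_d^\lambda$. Let $d\to\infty$ in Theorem \ref{thm:dim}.
\end{proof}

Everything rests on the following approximation property.

\begin{prop}\label{prop:approx}
Let $n$ be large and $l\le n^{1-\epsilon}$. Let $\xi_1,\dots,\xi_l\in V^*$ be unit forms with
\begin{equation}\label{eq:bessel}
\sum_i|\xi_i(z)|^2\le(1+\delta)\|z\|^2\qquad(z\in V).
\end{equation}
Then there are a product $P$ of $n$ linear forms, a decomposition $P=P_0+P_1+\dots+P_l$ in $\mathcal P_n$, and complex numbers $a_i$ of modulus one, with the following properties.
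\begin{enumerate}
\item[\upshape(1)] For $1\le i\le l$, the form $P_i$ is divisible by $\xi_i^{\lceil3n/4\rceil}$, and $\|P_i-a_i\xi_i^n\|_*\le n^{-2}$.
\item[\upshape(2)] $\|P_0\|_*\le e^{-cn}$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}

Let $T\ne0$ be of type $\lambda$ with $\lambda_1\le(1+\delta)n$. The $n$-th powers span $\mathcal P_n$, so we may normalize $T$ and choose $\xi_1,\dots,\xi_l$ as in Lemma \ref{lem:ext}. Part (3) of that lemma gives \eqref{eq:bessel}. Take $P$ from Proposition \ref{prop:approx} and expand $T(P,\dots,P)$ by multilinearity.

Since $\|P_i\|_*\le2$ for $i\ge1$, the terms containing $P_0$ have total modulus at most $(2l+1)^le^{-cn}$. This is $o(1)$, because $l\log l=o(n)$. Among the other terms, those with a repeated index vanish by Lemma \ref{lem:ext}\,(2). The remaining terms add up to $l!\,T(P_1,\dots,P_l)$, and Lemma \ref{lem:ext}\,(1) gives
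\[
|T(P_1,\dots,P_l)|\ge1-\bigl((1+n^{-2})^l-1\bigr)\ge\tfrac12 .
\]
Hence $T(P,\dots,P)\ne0$, that is, $\Psi_{l,n}(T)\ne0$. \qed

\subsection{Proof of Theorem \ref{thm:dim}}

The module $\Sym^l(\Sym^nV)$ embeds in
\[
\bigoplus_{n_1+\dots+n_l=nl}\ \bigotimes_{i=1}^l\Sym^{n_i}V=\Sym^{nl}(\C^l\otimes V)=\bigoplus_{\lambda\vdash nl}\mathcal M^\lambda_l\otimes\mathcal M_d^\lambda .
\]
By Theorem \ref{thm:main}, the kernel lies in the summands with $\lambda_1>(1+\delta)n$. The module $\mathcal M_l^\lambda$ is obtained from its subspace $E_{11}=\lambda_1$ by applying monomials in the commuting operators $E_{21},\dots,E_{l1}$, with exponents at most $nl$. Its dimension is therefore at most $(nl+1)^l$ times that of this subspace. Putting $\varphi(k)=\log\dim\Sym^kV$, we obtain
\[
\dim\ker\Psi_{l,n}\le(nl+1)^{2l}\max\exp\Bigl(\sum_i\varphi(n_i)\Bigr),
\]
where the maximum is over $n_1+\dots+n_l=nl$ with $n_1>(1+\delta)n$. For $k\ge1$ we have
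\[
\varphi(k+1)-2\varphi(k)+\varphi(k-1)=\log\Bigl(1-\frac{d-1}{(k+1)(k+d-1)}\Bigr).
\]
This is negative, and it is at most $-1/(12n)$ for $k\le2n$, since $d\ge n$. So $\varphi$ lies below the line through its values at $n$ and $n+1$, and it does so by at least $c\delta^2n$ when $k>(1+\delta)n$. Thus $\sum_i\varphi(n_i)\le l\varphi(n)-c\delta^2n$. Finally, $\dim\Sym^l(\Sym^nV)\ge e^{l\varphi(n)}/l!$, and $\log\bigl(l!\,(nl+1)^{2l}\bigr)=o(\delta^2n)$. \qed

\section{Products of linear forms and Behrend sets}

In this section we prove Proposition \ref{prop:approx}. Put
\[
p=2+\epsilon,\qquad q=\lceil\log^2n\rceil .
\]
Note that $2^{-q}$ tends to zero faster than any power of $n$. The symbol $\Ex$ denotes an average or an expectation.

\subsection{The coefficients of the linear forms}

We use the following theorem of Bourgain \cite[Theorem 1]{Bo}. \emph{Among any $M$ mutually orthogonal functions $\chi_g$ of modulus at most $1$ on a probability space, one can choose at least $M^{2/p}$ such that $\|\sum y_g\chi_g\|_{L^p}\le C(p)(\sum|y_g|^2)^{1/2}$ for all linear combinations of the chosen functions.}

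\begin{lem}\label{lem:design}
There is a constant $C_0=C_0(\epsilon)$ with the following property. For each $\rho>0$ there is $\gamma=\gamma(\epsilon,\rho)>0$ such that, for $n\ge n_0(\epsilon,\rho)$ and $l\le n^{1-\epsilon}$, there are linear forms
\[
L_j(y)=\sum_{k=1}^l\zeta_{jk}y_k\qquad(1\le j\le n,\ |\zeta_{jk}|=1)
\]
on $\C^l$ satisfying:
\begin{enumerate}
\item[\upshape(1)] $\sum_j|L_j(y)|^2=n\|y\|^2$ and $\sum_j|L_j(y)|^p\le C_0n\|y\|^p$;
\item[\upshape(2)] $\sum_j\bigl(\bar\zeta_{ji}L_j(y)-y_i\bigr)^t=0$ for $1\le i\le l$ and $1\le t\le2q$;
\item[\upshape(3)] $\prod_j|L_j(y)|\le e^{-\gamma n}\|y\|^n$ whenever $\|y\|_\infty\le(1-\rho)\|y\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m$ be a large integer, to be chosen in terms of $\epsilon$ and $\rho$. Take a list $H$ of $\lceil2m^2\log n\rceil$ maps $h\colon\{1,\dots,l\}\to\{1,\dots,m\}$ such that, for any $k\ne k'$, at most a fraction $2/m$ of them satisfy $h(k)=h(k')$. A random list has this property with positive probability, by Hoeffding's inequality. Put
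\[
S=3^m|H|,\qquad r=\lfloor n/(S+1)\rfloor,\qquad r'=n-Sr .
\]
Then $r=n^{1-o(1)}$ and $r\le r'\le n/2$.

We recall Behrend's construction \cite{Be}. Put $K=2q$, fix an integer $D>4/\epsilon$, and let $B=\lfloor(r/K)^{1/D}/K\rfloor$. Consider the integers with $D$ digits in base $KB$, each digit lying in $[0,B)$. Let $\mathcal B$ be a largest class of them on which the sum of the squares of the digits is constant. Then $\mathcal B\subset[0,r/K)$ and $|\mathcal B|\ge B^{D-2}/D\ge n^{1-\epsilon/2}$. Adding at most $K$ elements of $\mathcal B$ produces no carries and a sum smaller than $r$. By strict convexity of the sphere, a congruence
\begin{equation}\label{eq:behrend}
b_1+\dots+b_t\equiv tb\pmod{r\text{ or }r'}\qquad(b,b_1,\dots,b_t\in\mathcal B,\ 1\le t\le K)
\end{equation}
therefore forces $b_1=\dots=b_t=b$.

Write $\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x)$. Give mass $1/2$ to each part of $\Z/r\sqcup\Z/r'$, and apply Bourgain's theorem to the functions equal to $\mathbf e(bx/r)$ on the first part and $\mathbf e(bx/r')$ on the second, for $b\in\mathcal B$. Since $|\mathcal B|^{2/p}\ge n^{1-\epsilon}$, we obtain distinct $b_1,\dots,b_l\in\mathcal B$ with
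\begin{equation}\label{eq:lambdap}
\Ex_{x\in\Z/r}\Bigl|\sum_ky_k\mathbf e(b_kx/r)\Bigr|^p\le C_0\|y\|^p,
\end{equation}
and with the same inequality for $r'$. Here $C_0$ depends only on $\epsilon$.

We take $Sr$ forms indexed by triples $(h,\omega,x)$, where $h\in H$, $x\in\Z/r$, and $\omega=(\omega_1,\dots,\omega_m)$ is a vector of cube roots of unity. Their coefficients are $\omega_{h(k)}\mathbf e(b_kx/r)$. The other $r'$ forms have coefficients $\mathbf e(b_kx/r')$, with $x\in\Z/r'$. Summing over $x$ first, we get (1) from orthogonality and \eqref{eq:lambdap}, and (2) from \eqref{eq:behrend}.

For (3), we first claim that every $Y\in\C^m$ satisfies
\begin{equation}\label{eq:khin}
\Ex_\omega\Bigl|\sum_t\omega_tY_t\Bigr|\le\Bigl(1-\frac1{8m}\Bigr)\|Y\|+\frac1{8m}\|Y\|_\infty .
\end{equation}
Let $\|Y\|=1$ and $Z=|\sum_t\omega_tY_t|$. Then $Z\le\sqrt m$, $\Ex Z^2=1$ and $\Ex Z^4=2-\sum_t|Y_t|^4$. Hence
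\[
2(1-\Ex Z)=\Ex(Z-1)^2\ge\frac{\Ex(Z^2-1)^2}{4m}\ge\frac{1-\|Y\|_\infty}{4m},
\]
which proves the claim.

Now let $\|y\|=1$, and put $Y_t=\sum_{h(k)=t}y_k\mathbf e(b_kx/r)$, so that $\Ex_x\|Y\|\le1$. Write $y=y'+y''$, where $y'$ consists of the entries of modulus at least $m^{-1/8}$, and write $Y=Y'+Y''$ accordingly. There are at most $m^{1/4}$ such entries, so all but a fraction $m^{-1/2}$ of the maps $h$ separate them. Therefore
\[
\Ex_{h,x}\|Y'\|_\infty\le\|y\|_\infty+m^{-1/2}.
\]
Next put $s_t=\sum_{h(k)=t}|y''_k|^2$. Then $\Ex_h\sum_ts_t^2\le m^{-1/4}+2/m\le3m^{-1/4}$. By \eqref{eq:lambdap} and Jensen's inequality,
\[
\Ex_{h,x}\|Y''\|_\infty^p\le C_0\,\Ex_h\sum_ts_t^{p/2}\le C_0\,\Ex_h\Bigl(\sum_ts_t^2\Bigr)^{\epsilon/4}\le C_0(3m^{-1/4})^{\epsilon/4}.
\]
We can thus choose $m$ so that $\Ex_{h,x}\|Y\|_\infty\le\|y\|_\infty+\rho/2$ for all unit $y$.

If $\|y\|_\infty\le1-\rho$, then \eqref{eq:khin} shows that the mean of $|L_j(y)|$ over the first $Sr\ge n/2$ forms is at most $1-\rho/(16m)$. The mean over the other forms is at most $1$. The inequality of arithmetic and geometric means gives (3) with $\gamma=\rho/(32m)$.
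\end{proof}

\subsection{The product near one linear form}

Let $\xi_1,\dots,\xi_l$ be as in Proposition \ref{prop:approx}, and put
\[
P=\prod_{j=1}^nL_j(\xi_1,\dots,\xi_l).
\]
The parameter $\rho$ of Lemma \ref{lem:design} will be fixed in Section 4.3 in terms of $\epsilon$. The present subsection uses only properties (1) and (2), so its constants do not depend on $\rho$.

Let $z_i$ be the unit vector with $\xi_i=z_i^*$. By \eqref{eq:bessel} we have $\sum_{k\ne i}|\xi_k(z_i)|^2\le\delta$. Multiply the $\xi_k$, and with them the $z_k$, by independent random signs. Hoeffding's inequality shows that each of the $nl$ numbers
\begin{equation}\label{eq:mu}
\sum_{k\ne i}\bar\zeta_{ji}\zeta_{jk}\,\xi_k(z_i)
\end{equation}
exceeds $1/4$ in modulus with probability at most $4e^{-1/(64\delta)}\le4n^{-3}$. The signs do not affect the statement of the proposition. We may therefore assume that all the numbers \eqref{eq:mu} have modulus at most $1/4$.

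Fix $i$, and put
\[
E=\ker\xi_i,\qquad w_j=\sum_{k\ne i}\bar\zeta_{ji}\zeta_{jk}\xi_k,\qquad\mu_j=w_j(z_i),\qquad a_i=\prod_j\zeta_{ji}.
\]
Define a polynomial on $E$ by $Q(z)=\prod_j(1+\mu_j+w_j(z))$, and let $Q_k$ be its homogeneous part of degree $k$. Then
\begin{equation}\label{eq:expand}
P(xz_i+z)=a_i\sum_{k=0}^nx^{n-k}Q_k(z)\qquad(x\in\C,\ z\in E).
\end{equation}
Polarizing Lemma \ref{lem:design}\,(2) gives
\begin{equation}\label{eq:cancel}
\sum_jw_j(u_1)\cdots w_j(u_t)=0\qquad(u_1,\dots,u_t\in V,\ 1\le t\le2q).
\end{equation}
From Lemma \ref{lem:design}\,(1) and \eqref{eq:bessel} we get $\|w_j\|^2\le2l$ and, for $u\in E$,
\begin{gather}
\sum_j|w_j(u)|^2\le2n\|u\|^2,\qquad\sum_j|w_j(u)|^p\le Cn\|u\|^p,\label{eq:moments}\\
\frac1n\sum_j|1+\mu_j+w_j(u)|^2\le(1+\delta)(1+\|u\|^2).\label{eq:mean}
\end{gather}

\begin{lem}\label{lem:growth}
We have $Q(0)=1+O(n2^{-q})$. Moreover, there are $\theta>0$ and $0<\kappa<1$, depending only on $\epsilon$, such that for large $n$
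\[
\prod_j\max\bigl(|1+\mu_j+w_j(u)|,\theta\bigr)\le2e^{\kappa n\|u\|^2/2}\qquad(u\in E).
\]
\end{lem}

\begin{proof}
The first assertion follows by expanding $\sum_j\log(1+\mu_j)$ and using \eqref{eq:cancel} and $|\mu_j|\le1/4$.

For $|\mu|\le1/4$ and every $\tau\in\C$ we have
\[
\log\max\bigl(|(1+\mu)(1+\tau)|,\tfrac14\bigr)\le\log|1+\mu|+\re(\tau-\tau^2/2)+C|\tau|^p .
\]
For $|\tau|\le1/2$ this is Taylor's formula, since $p<3$. For $|\tau|>1/2$ it holds because the left side is at most $\log|1+\mu|+|\tau|$ and $p>2$. Apply it with $\tau_j=w_j(u)/(1+\mu_j)$, where $\|u\|\le1$. Expanding in powers of $\mu_j$ up to order $q-1$ and using \eqref{eq:cancel}, we see that $\sum_j\tau_j$ and $\sum_j\tau_j^2$ are $O(n2^{-q})$. By \eqref{eq:moments}, for any $\theta\le1/4$ the logarithm of our product is at most $o(1)+Cn\|u\|^p$. This is at most $\log2+n\|u\|^2/4$ when $\|u\|\le r_0$, for a suitable constant $0<r_0\le1$.

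Now let $\|u\|\ge r_0$, and put $\kappa'=r_0^{-2}\log(1+r_0^2)<1$. By \eqref{eq:mean} and the inequality of means, the product raised to the power $2/n$ is at most
\[
\theta^2+(1+\delta)(1+\|u\|^2)\le\exp\bigl(\theta^2+\delta+\kappa'\|u\|^2\bigr).
\]
Take $\kappa=(1+\kappa')/2\ge1/2$, and choose $\theta\le1/4$ with $2\theta^2\le(\kappa-\kappa')r_0^2$. Since $\delta\le\theta^2$ for large $n$, the lemma follows.
\end{proof}

Pointwise bounds control the nuclear norm only with the loss in \eqref{eq:sup}, which is too large here. The next lemma avoids this loss by integrating out one complex line at a time.

For a subspace $E'\subset E$, let $\Gamma$ be the probability measure on $E'$ with density proportional to $e^{-n\|z\|^2}$. For a holomorphic polynomial $\phi$ on $E'$ put
\[
N(\phi)=\sup\Bigl\{\Bigl|\int_{E'}\phi\bar f\,d\Gamma\Bigr|\ \Big|\ f\text{ a holomorphic polynomial on }E',\ |f(z)|\le e^{n\|z\|^2/2}\Bigr\}.
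\]
This is a norm, and $N(1)=1$ by the mean value property. If $E'=\C v\oplus E''$ is an orthogonal decomposition with $\|v\|=1$, then Fubini's theorem gives
\begin{equation}\label{eq:slice}
N(\phi)\le\frac n\pi\int_\C N\bigl(\phi(xv+\,\cdot\,)|_{E''}\bigr)\,e^{-n|x|^2/2}\,d^2x .
\end{equation}

\begin{lem}\label{lem:gauss}
There is $t_0>1$, depending only on $\epsilon$, such that $N(Q_k)\le Cn2^{-q}t_0^{-k}$ for all $k\ge1$ when $n$ is large.
\end{lem}

\begin{proof}
Choose $t_0>1$ and $\beta>0$ with $(\kappa+\beta t_0)t_0^2<1$. For $I\subset\{1,\dots,n\}$ let $E_I$ be the subspace of $E$ on which the $w_j$ with $j\in I$ vanish. For $u\in E$ orthogonal to $E_I$ and $0\le t\le t_0$, write
\[
\nu_j=w_j(u),\qquad s_j=\mu_j+tw_j(z)=w_j(z_i+tz),
\]
and define a polynomial in $z\in E_I$ by
\[
\Phi_{I,u,t}(z)=\prod_{j\in I}\max\bigl(|1+\mu_j+\nu_j|,\theta\bigr)\prod_{j\notin I}(1+s_j+\nu_j).
\]
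We prove by downward induction on $|I|$ that, for all such $u$ and $t$,
\begin{equation}\label{eq:ind}
N(\Phi_{I,u,t})\le W(u,t):=2\exp\bigl(t+(\kappa+\beta t)n\|u\|^2/2\bigr).
\end{equation}
If $t=0$, or if $|I|=n$, the polynomial is constant and \eqref{eq:ind} follows from Lemma \ref{lem:growth}. It remains to estimate the derivative in $t$.

Put $g(s)=\sum_{k<q}(-s)^k$ and
\[
R(s,\nu)=1-(1+s+\nu)\bigl(g(s)-\nu g(s)^2\bigr)=(-s)^q-\nu g(s)(-s)^q+\nu^2g(s)^2 .
\]
Then $|R(s,\nu)|\le|s|^q+|s|^{2q}+2|\nu|^2|g(s)|^2$. The polynomial $w(g(s)-\nu g(s)^2)$ in $w,s,\nu$ has degree $2q$ and no constant term, so \eqref{eq:cancel} gives
\[
\sum_jw_j(z)\bigl(g(s_j)-\nu_jg(s_j)^2\bigr)=0 .
\]
The terms with $j\in I$ vanish on $E_I$. Subtracting $\Phi_{I,u,t}$ times this sum from the derivative, we obtain
\begin{equation}\label{eq:deriv}
\partial_t\Phi_{I,u,t}(z)=\sum_{j\notin I}w_j(z)\,R(s_j,\nu_j)\,\frac{\Phi_{I,u,t}(z)}{1+s_j+\nu_j},
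\end{equation}
where each quotient is a polynomial.

Consider a term with $w_j\ne0$ on $E_I$. Decompose orthogonally $E_I=\C v\oplus E_{I\cup\{j\}}$ with $\|v\|=1$, and write $z=xv+z''$. Then $w_j(z)=xw_j(v)$ and $s_j$ depend only on $x$. For fixed $x$, the quotient in \eqref{eq:deriv} equals $\Phi_{I\cup\{j\},\,u+txv,\,t}(z'')$ divided by a constant which is at least $\theta$. The vector $u+txv$ is orthogonal to $E_{I\cup\{j\}}$, and $\|u+txv\|^2=\|u\|^2+t^2|x|^2$. By \eqref{eq:slice} and the induction hypothesis, the $N$-norm of the term is at most
\[
\frac{W(u,t)}\theta\cdot\frac n\pi\int_\C|xw_j(v)|\,|R(s_j,\nu_j)|\,e^{-(1-(\kappa+\beta t)t^2)n|x|^2/2}\,d^2x .
\]
By the choice of $t_0$ and $\beta$, this is at most $CW(u,t)\,\Ex|G\,R(\mu_j+tG,\nu_j)|$, where $G$ is a centered complex Gaussian variable of variance at most $Cl/n\le Cn^{-\epsilon}$. For large $n$,
\[
\|\mu_j+tG\|_{L^{4q}}\le\tfrac14+C\sqrt q\,n^{-\epsilon/2}\le\tfrac12,
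\qquad\text{and hence}\qquad\|g(\mu_j+tG)\|_{L^4}\le2 .
\]
By the Cauchy--Schwarz inequality, the expectation is at most $Cn^{-\epsilon/2}(2^{-q}+|\nu_j|^2)$. Summing over $j$ and using \eqref{eq:moments}, we get
\begin{equation}\label{eq:gron}
N(\partial_t\Phi_{I,u,t})\le C\bigl(n2^{-q}+n^{1-\epsilon/2}\|u\|^2\bigr)W(u,t).
\end{equation}
The constant does not depend on $I$. For large $n$ the right side is at most $(1+\beta n\|u\|^2/2)W(u,t)=\partial_tW(u,t)$. Integration in $t$ completes the induction.

Finally take $I=\emptyset$ and $u=0$, so that $\Phi_{I,u,t}(z)=Q(tz)$. Integrating \eqref{eq:gron} gives $N\bigl(Q(t_0\,\cdot\,)-Q(0)\bigr)\le Cn2^{-q}$. The norm $N$ is invariant under multiplication of $z$ by numbers of modulus one, so taking a homogeneous part does not increase it. This proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:approx}}

Choose $0<\rho_1<1/4$ with $\kappa e^{\rho_1}<1$. Then choose $0<\rho_0\le\min(1/4,\log t_0)$ so small that $\rho_0\log(e/\rho_0)\le\rho_1/4$. We use Lemma \ref{lem:design} with $\rho=\rho_1/4$. All these numbers depend only on $\epsilon$.

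For each $i$, extend the polynomials $Q_k$ of Section 4.2 to $V$ by the orthogonal projection onto $E=\ker\xi_i$, and define
\[
P_i=a_i\sum_{k\le\rho_0n}\xi_i^{n-k}Q_k,\qquad P_0=P-\sum_{i=1}^lP_i .
\]
These are polynomials in $\xi_1,\dots,\xi_l$, and $P_i$ is divisible by $\xi_i^{\lceil3n/4\rceil}$ for $i\ge1$.

\medskip\noindent\emph{Proof of} (1).
Let $\psi$ be a functional as in the definition of $\|\cdot\|_*$, and put $f(u)=\overline{\psi((\xi_i+u^*)^n)}$ for $u\in E$. This is a holomorphic polynomial, and $|f(u)|\le(1+\|u\|^2)^{n/2}\le e^{n\|u\|^2/2}$. The reproducing formula $\int_Ee^{n\langle z,u\rangle}\overline{f(z)}\,d\Gamma(z)=\overline{f(u)}$ shows that
\[
\binom nk\psi(\xi_i^{n-k}\phi)=\frac{n^k}{k!}\int_E\phi\bar f\,d\Gamma
\]
for $\phi=(u^*)^k$. By linearity the same holds for every homogeneous $\phi$ of degree $k$ on $E$. For $1\le k\le\rho_0n$, Lemma \ref{lem:gauss} therefore gives
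\[
\|\xi_i^{n-k}Q_k\|_*\le\frac{n^k(n-k)!}{n!}N(Q_k)\le e^{k^2/n}t_0^{-k}\,Cn2^{-q}\le Cn2^{-q}.
\]
Since also $Q_0=1+O(n2^{-q})$, we get $\|P_i-a_i\xi_i^n\|_*\le Cn^22^{-q}\le n^{-2}$.

\medskip\noindent\emph{Proof of} (2).
By \eqref{eq:sup} and $l\log n=o(n)$, it suffices to show that $|P_0(z)|\le e^{-cn}$ for every unit vector $z$. Put $\sigma_i=1-|\xi_i(z)|^2$. Lemma \ref{lem:growth} and Cauchy's estimate give $|Q_k(u)|\le2(\kappa en\|u\|^2/k)^{k/2}$ for $u\in E$ and $k\ge1$. Hence the $k$-th term of \eqref{eq:expand} at $z$ has modulus at most
\begin{equation}\label{eq:term}
2e^{-(n-k)\sigma_i/2}\,(\kappa en\sigma_i/k)^{k/2}.
\end{equation}
This bound also holds for $k=0$, if the last factor is read as $1$.

If $\sigma_i<\rho_1$, the inequality $ex\le e^x$ shows that \eqref{eq:term} is at most $2(\kappa e^{\rho_1})^{k/2}$. Summing over $k>\rho_0n$, we get $|P(z)-P_i(z)|\le e^{-cn}$. If $\sigma_i\ge\rho_1$ and $k\le\rho_0n$, then \eqref{eq:term} is at most
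\[
2e^{-\rho_1n/4}(e/\rho_0)^{\rho_0n/2}\le2e^{-\rho_1n/8},
\]
so that $|P_i(z)|\le e^{-cn}$.

By \eqref{eq:bessel}, at most one index $i$ has $\sigma_i<\rho_1$. If there is such an index, the two estimates above give the required bound on $P_0(z)$. Otherwise all the $P_i(z)$ with $i\ge1$ are exponentially small, and it remains to bound $P(z)$. The vector $y=(\xi_k(z))_k$ then satisfies $\|y\|^2\le1+\delta$ and $\|y\|_\infty^2\le1-\rho_1$.

If $\|y\|^2\le1-\rho_1/2$, then Lemma \ref{lem:design}\,(1) and the inequality of means give $|P(z)|\le\|y\|^n\le e^{-cn}$. If $\|y\|^2>1-\rho_1/2$, then $\|y\|_\infty\le(1-\rho_1/4)\|y\|$, and Lemma \ref{lem:design}\,(3) gives
\[
|P(z)|\le e^{-\gamma n}(1+\delta)^{n/2}\le e^{-cn}.
\]
This completes the proof of Proposition \ref{prop:approx}, and with it the proofs of Theorems \ref{thm:main} and \ref{thm:dim}. \qed

\section{Remarks on the remaining cases}

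\subsection{The range of $l$}

For $l=n+1$ the permanent cyclic module embeds in $\Sym^n(\Sym^{n+1}\C^n)$, and
\[
\frac{\dim\Sym^n(\Sym^{n+1}\C^n)}{\dim\Sym^{n+1}(\Sym^n\C^n)}\sim(n+1)\binom{2n}{n-1}^{n}\binom{2n-1}{n}^{-n-1}=2^{-n+o(n)}.
\]
So the transition from \eqref{eq:asym} to its failure takes place at $l=n^{1-o(1)}$. It is natural to ask whether it takes place at $l\sim n$. The construction of Section 4 cannot decide this, because it needs $l$ frequencies in $[0,n)$ without a three-term progression, and Roth's theorem then forces $l=o(n)$. An extension of Theorem \ref{thm:main} to $l=n$ would contain the Alon--Tarsi conjecture for all large even $n$, by \cite{KL}.

\subsection{The range of $\lambda$}

The bound on $\lambda_1$ enters through Lemma \ref{lem:ext}, where it keeps the extremal forms nearly orthogonal. For a longer first row these forms may cluster, and Proposition \ref{prop:approx} no longer applies. Whether the Chow variety has any equation at all of degree $l\le n^{1-\epsilon}$ remains open. Theorem \ref{thm:main} shows that every such equation must have $\lambda_1>n+n/(200\log n)$.

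\end{document}
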